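\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand*{\mc}[1]{\mathcal{#1}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\GG}{\mathbb{G}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\ka}{\kappa}
\newcommand*{\la}{\lambda}
\newcommand*{\tup}[1]{\underline{#1}}
\newcommand*{\sst}{\mathrm{ss}}
\newcommand*{\st}{\mathrm{s}}
\renewcommand*{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\newcommand*{\Gies}{\mathrm{Gies}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
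\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\begin{document}
\title[A Short Construction for Decorated Swamps]{A Short Construction of the Moduli Space of Decorated Swamps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decorated swamp is a vector bundle on a smooth projective curve with one tensor defined along the curve and another defined at a marked point. N.~Beck proved that semistable decorated swamps have a projective coarse moduli space. We give a short proof of his theorem in its full generality. The parameter space is cut out of the Gieseker space by equations of Pl\"ucker type, and stability is compared with GIT stability by shrinking each subsheaf to its largest subsheaf without first cohomology. The proof needs no Quot scheme, no Le Potier--Simpson estimate, no auxiliary notion of stability and no valuative criterion. It also gives an explicit bound for the necessary twist.
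\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Consider a complex smooth projective curve $X$ of genus $g$ with a marked point $x_0$. Some structures on a vector bundle $E$, such as a Higgs field or a quadratic form, are tensors defined along the whole curve. Others, such as a parabolic structure or a level structure, are tensors on the fiber over $x_0$.

Schmitt \cite{Schmitt04,Schmitt08} treated structures of the first kind uniformly by constructing moduli spaces of \emph{swamps}. These are bundles $E$ with a non-zero homomorphism $\phi:E_\rho\to L$ from an associated bundle to a line bundle. Beck \cite{Beck} added a linear form $s$ on the fiber over $x_0$ of a second associated bundle $E_\sigma$. He proved that the semistable ones among these \emph{decorated swamps} have a projective coarse moduli space (Theorem~\ref{main} below), and went on to treat parabolic Higgs bundles and decorated principal bundles \cite{BeckHiggs,BeckPrincipal}. For the related problem of gauged maps, Halpern-Leistner and Fernandez Herrero \cite{HLH} obtain moduli spaces from the general theory of algebraic stacks.

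Beck's proof uses Geometric invariant theory (GIT) in the manner of Gieseker \cite{Gieseker} and Schmitt. He builds a parameter space over a Quot scheme and maps it to a projective Gieseker space. He compares stability with GIT stability through a third notion, section stability, using the Le Potier--Simpson estimate and boundedness results for subbundles. He then proves that the map is proper on the semistable locus by the valuative criterion, and identifies S-equivalence by constructing families over the affine line.

In this work we prove the same theorem without these steps. There are two changes.

The main one concerns the comparison of stability conditions. We write a weighted flag as a descending chain $E=E^0\supset E^1\supset\cdots$ with repetitions. In this form, the contribution of the decorations to the stability function cannot increase when the $E^t$ are made smaller. So a member with $H^1\neq0$ need not be estimated and removed from the flag. We shrink it until its $H^1$ vanishes. By Serre duality this costs at most $g$ sections per unit of rank, whereas a unit of rank has a weight $\ka$ in the stability function which grows when $E$ is twisted. The single inequality $\ka>g$ therefore replaces all boundedness arguments.

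The second change is that the parameter space is a closed subscheme of the Gieseker space, so its GIT quotient is projective from the outset. Its degenerate points are shown to be unstable by testing two subspaces, and S-equivalence is read off from the leading terms of tensors.

Several ingredients are taken from earlier work. The Gieseker space and its linearization are those of Schmitt and Beck. The idea of replacing the Quot scheme by equations in the Gieseker space is due to Mukai, who used it for bundles of rank two; see \cite[\S7]{MukaiICM} and \cite{MukaiBook}. Without decorations, our equations describe Drinfeld's quasi-maps to a Grassmannian (compare \cite[\S1.1]{BF}). The tests in Lemma~\ref{lem:complete} are classical and have counterparts in \cite{Beck}. The use of the hypothesis $a_2\delta_2<1$ in Lemmas~\ref{lem:complete} and~\ref{lem:saturation} also follows Beck. No result of these papers is used in the proof. Apart from basic facts on curves, Jacobians and base change, it relies only on the general theorems of GIT stated in Proposition~\ref{prop:GIT}.

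\subsection*{Notation and Conventions}
Schemes are of finite type over $\CC$, and points are closed unless called generic. A subbundle is a subsheaf with locally free quotient. The \emph{saturation} of a subsheaf of a vector bundle on $X$ is the smallest subbundle containing it. The space $\PP(U)$ parameterizes lines in $U^\vee$. In a statement about (semi-)stability, $(\ge)$ means $>$ for stability and $\ge$ for semistability.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
We state the facts from GIT that will be used, compute the weight of a tensor, and record a consequence of Serre duality.

\subsection{Geometric Invariant Theory}
Let a reductive group $G$ act on a projective scheme $Z$, with a linearization in an ample line bundle. For a point $z$ and a one-parameter subgroup $\la$ put $z_\la:=\lim_{c\to\infty}\la(c)\cdot z$, and let $-\mu(\la,z)$ be the weight of $\la$ on the fiber over $z_\la$. If $z=[T]$ is a line in a representation and the line bundle is $\OO(1)$, then $\mu(\la,z)$ is the largest weight occurring in $T$, and $z_\la$ is spanned by the component of $T$ of that weight.

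\begin{prop}\label{prop:GIT}
\leavevmode
\begin{enumerate}
\item The semistable locus has a good quotient $\pi:Z^\sst\to Z/\!\!/G$, and $Z/\!\!/G$ is projective. The stable locus $Z^\st$ is the preimage of an open subscheme, which is its geometric quotient. Both quotients are categorical, and each fiber of $\pi$ contains exactly one closed orbit.
\item A point $z$ is \textup{(}semi-\textup{)}stable if and only if $\mu(\la,z)\,(\ge)\,0$ for all non-trivial $\la$.
\item Let $z$ be semistable. Then $z_\la$ is semistable if and only if $\mu(\la,z)=0$. There is a $\la$ for which $z_\la$ lies in the closed orbit of $\pi^{-1}(\pi(z))$.
\end{enumerate}
\end{prop}
For (1) and (2) see \cite[Theorems 1.10 and 2.1]{GIT}. The first assertion of (3) follows by evaluating invariant sections on the affine cone. The second is \cite[Theorem 4.2]{Birkes}, applied to the fiber of $\pi$, which is affine.

\subsection{Filtrations and Tensors}
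Let $A$ be a finite-dimensional vector space or a vector bundle on $X$. A \emph{filtration} $A^\bullet$ is a chain
\[
 A=A^0\supset A^1\supset A^2\supset\cdots
\]
of subspaces or coherent subsheaves, with $A^t=0$ for large $t$. Repetitions are allowed. The filtration is \emph{trivial} if each member is $0$ or $A$. We write $(A\supset B)$ for the filtration with $A^1=B$ and $A^2=0$.

Put $A_{a,b}:=(A^{\otimes a})^{\oplus b}$. A \emph{tensor of degree $a$} on $A$ is a non-zero homomorphism $T$ from some $A_{a,b}$ to a vector space or a coherent sheaf, respectively. Let $A^u_{a,b}\subset A_{a,b}$ be the sum of the $(A^{t_1}\otimes\cdots\otimes A^{t_a})^{\oplus b}$ with $t_1+\cdots+t_a\ge u$, and define
\[
 v(A^\bullet,T):=\max\{u\mid T(A^u_{a,b})\neq0\}\,.
\]
Clearly $v(A\supset B,T)\le a$. For two filtrations $A^\bullet$, $B^\bullet$ of $A$ and an integer $m\ge0$ we have
\begin{equation}\label{eq:monotone}
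 B^{t+m}\subset A^t\ \text{ for all } t\ge 0\quad\Longrightarrow\quad v(B^\bullet,T)\le v(A^\bullet,T)+am\,,
\end{equation}
because each of the $a$ factors $B^{t_j}$ lies in $A^{\max(t_j-m,0)}$. The case $m=0$ says that $v$ is monotone.

If the $A^t$ are subspaces or subbundles, put $\gr A:=\bigoplus_t A^t/A^{t+1}$. Then $(\gr A)_{a,b}=\bigoplus_u A^u_{a,b}/A^{u+1}_{a,b}$. The tensor $T$ induces a non-zero map on the summand with $u=v(A^\bullet,T)$. Its extension by zero is a tensor $\gr T$ on $\gr A$, the \emph{leading term} of $T$.

Now let $V^\bullet$ be a filtration of a vector space of dimension $n$, and put $e:=\sum_{t\ge1}\dim V^t$. Identify $V$ with $\gr V$ by choosing a splitting, and let $\la(c)$ act on $V^t/V^{t+1}$ by $c^{e-nt}$. This is a one-parameter subgroup of $\SL(V)$, and we say that it \emph{belongs to} $V^\bullet$. It is trivial exactly when $V^\bullet$ is. The $n$-th power of any one-parameter subgroup of $\SL(V)$ arises in this way: place the eigenspace of weight $\gamma$ in degree $t=\gamma_{\max}-\gamma$. The component of $T$ on the part of degree $u$ of $V_{a,b}$ has weight $nu-ae$. Hence
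\begin{equation}\label{eq:weight}
 \mu(\la,[T])=n\,v(V^\bullet,T)-a\sum_{t\ge1}\dim V^t\,,\qquad [T]_\la=[\gr T]\,.
\end{equation}
This computation is valid over any field.

\subsection{Subsheaves without First Cohomology}
\begin{lemma}\label{lem:plus}
Every vector bundle $F$ on $X$ has a subbundle $F_+$ with $H^1(F_+)=0$ which contains all subsheaves of $F$ with vanishing $H^1$. It satisfies
\[
 h^0(F)\le\chi(F_+)+g\rk(F/F_+)\,.
\]
\end{lemma}
\begin{proof}
If $H^1(F)=0$, take $F_+=F$. Otherwise Serre duality gives a non-zero map $F\to\omega_X$. Its kernel $F'$ is a subbundle of corank one, and $h^0(F)\le h^0(F')+g$. A subsheaf $G\subset F$ with $H^1(G)=0$ has $\Hom(G,\omega_X)=0$, so it lies in $F'$. By induction on the rank we can take $F_+=F'_+$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable Decorated Swamps}
This section recalls the moduli problem of \cite[\S3]{Beck}, rewrites it in terms of filtrations, and ends with the statement of the theorem.

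\subsection{Decorated Swamps}
Fix integers $r\ge1$, $d$, $l$ and homogeneous representations $\rho:\GL(r)\to\GL(V_1)$ and $\sigma:\GL(r)\to\GL(V_2)$. Homogeneous means that the center acts by a single character, whose exponent is called the degree. Fix also non-negative integers $a_i,b_i,c_i$ and a realization of $V_i$ as a direct summand of $(\CC^r)_{a_i,b_i}\otimes\det^{-c_i}$, for $i=1,2$. Every homogeneous representation has such a realization \cite[\S1.1]{Schmitt04}. We write $E_\rho$ and $E_\sigma$ for the bundles associated with a vector bundle $E$ of rank $r$.

\begin{mydef}
A \emph{decorated swamp} $(E,L,\phi,s)$ of type $(d,l)$ consists of a vector bundle $E$ of rank $r$ and degree $d$, a line bundle $L$ of degree $l$, and non-zero homomorphisms $\phi:E_\rho\to L$ and $s:E_{\sigma|x_0}\to\CC$. An \emph{isomorphism} is a pair of isomorphisms $E\to E'$, $L\to L'$ that carries $\phi$ to $\phi'$ and $s$ to a multiple of $s'$.
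\end{mydef}

Using the projections onto the direct summands, we also regard $\phi$ and $s$ as tensors of degrees $a_1$ and $a_2$ on $E$. The first takes values in the line bundle $L\otimes(\det E)^{c_1}$, the second in a skyscraper sheaf at $x_0$.

\subsection{Stability}
A \emph{weighted flag} $(E_\bullet,\tup\alpha)$ consists of subbundles $0\subsetneq E_1\subsetneq\cdots\subsetneq E_k\subsetneq E$, with $k\ge1$, and positive rational numbers $\alpha_1,\ldots,\alpha_k$. Put
\[
 M(E_\bullet,\tup\alpha):=\sum_{j=1}^k\alpha_j\,(d\rk E_j-r\deg E_j)\,.
\]
The stability condition is homogeneous in $\tup\alpha$, so we take the $\alpha_j$ to be integers. On a fiber of $E$ choose a one-parameter subgroup $\la$ of determinant one whose weights $\gamma_1<\cdots<\gamma_{k+1}$ satisfy $\gamma_{j+1}-\gamma_j=r\alpha_j$, and whose first $j$ eigenspaces span the fiber of $E_j$. Define $\mu_1(E_\bullet,\tup\alpha,\phi):=\mu(\la,[\phi])$ using the generic fiber, and $\mu_2(E_\bullet,\tup\alpha,s):=\mu(\la,[s])$ using the fiber over $x_0$.

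\begin{mydef}
Fix $\delta_1,\delta_2\in\QQ_{>0}$. A decorated swamp is \emph{$(\delta_1,\delta_2)$-\textup{(}semi-\textup{)}stable}, or just (semi-)stable, if all weighted flags satisfy
\begin{equation}\label{eq:stability}
 M(E_\bullet,\tup\alpha)+\delta_1\mu_1(E_\bullet,\tup\alpha,\phi)+\delta_2\mu_2(E_\bullet,\tup\alpha,s)\ (\ge)\ 0\,.
\end{equation}
\end{mydef}

We introduce the constants
\[
 N:=d+r(1-g)=\chi(E)\,,\qquad \Delta:=a_1\delta_1+a_2\delta_2\,,\qquad \ka:=\frac{N-\Delta}{r}\,.
\]
For a filtration $E^\bullet$ by arbitrary subsheaves we put $v_\delta(E^\bullet):=\delta_1v(E^\bullet,\phi)+\delta_2v(E^\bullet,s)$ and
\begin{equation}\label{eq:Phi}
 \Phi(E^\bullet):=\sum_{t\ge1}\big(\ka\rk E^t-\chi(E^t)\big)+v_\delta(E^\bullet)\,.
\end{equation}

A weighted flag determines the filtration in which $E^0=E$ is followed by $\alpha_k$ copies of $E_k$, then by $\alpha_{k-1}$ copies of $E_{k-1}$, and so on. The subgroup $\la$ above belongs to the induced filtration of the fiber. By \eqref{eq:weight} and Riemann--Roch, the left side of \eqref{eq:stability} is $r\Phi(E^\bullet)$.

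If a filtration has $E^1=E$, then deleting this member removes the summand $\ka r-N=-\Delta$ from \eqref{eq:Phi} and lowers $v_\delta$ by $\Delta$. So it does not change $\Phi$. Consequently $\Phi$ vanishes on trivial filtrations, and \emph{a decorated swamp is \textup{(}semi-\textup{)}stable if and only if $\Phi(E^\bullet)\,(\ge)\,0$ for all non-trivial filtrations by subbundles.}

\subsection{S-Equivalence}
Let $(E,L,\phi,s)$ be semistable. A filtration $E^\bullet$ by subbundles is \emph{critical} if $\Phi(E^\bullet)=0$. The \emph{admissible deformation} along it is
\[
 (\gr E,L,\gr\phi,\gr s)\,.
\]
Here we identify $\det\gr E$ with $\det E$. In a local frame adapted to $E^\bullet$, the leading terms are the components of $\phi$ and $s$ of largest $\la$-weight. They are therefore defined on $(\gr E)_\rho$ and $(\gr E)_{\sigma|x_0}$, and do not depend on the choice of $a_i,b_i,c_i$. Deleting a member $E^1=E$ does not affect them, so these are the deformations along critical weighted flags of \cite[\S3.3]{Beck}.

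\begin{mydef}
Two semistable decorated swamps are \emph{S-equivalent} if they are connected by a chain of isomorphisms and admissible deformations, taken in either direction.
\end{mydef}

That admissible deformations are semistable will follow from Lemma~\ref{lem:limit}.

\subsection{Parameterized Families}
\begin{mydef}
A \emph{family} of decorated swamps over a scheme $S$ consists of
\begin{itemize}
\item a vector bundle $E_S$ of rank $r$ and a line bundle $L_S$ on $S\times X$, of degrees $d$ and $l$ on the fibers over $S$,
\item a homomorphism $\phi_S:E_{S,\rho}\to L_S$ that is non-zero on each of these fibers,
\item a surjection $s_S:E_{S,\sigma|S\times\{x_0\}}\to H_S$ onto a line bundle on $S$.
\end{itemize}
Two families are \emph{equivalent} if they become isomorphic after tensoring $E_S$, $L_S$ and $H_S$ in one of them with $A$, $A^{\deg\rho}$ and $A^{\deg\sigma}$, for a line bundle $A$ on $S$.
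\end{mydef}

In \cite{Beck} the bundle $L_S$ is recorded as a morphism $S\to\Jac^l$ together with a line bundle on $S$. This is the same datum, by the universal property of a Poincar\'e bundle.

The \emph{moduli functor} of (semi-)stable decorated swamps sends $S$ to the set of equivalence classes of families with (semi-)stable members. A scheme \emph{corepresents} it if it receives a natural transformation from the functor through which every natural transformation to a scheme factors uniquely.

\begin{thm}[Beck]\label{main}
Assume $a_2\delta_2<1$. The moduli functor of $(\delta_1,\delta_2)$-semistable decorated swamps of type $(d,l)$ is corepresented by a projective scheme $\mc M^\sst$, whose points correspond bijectively to the S-equivalence classes. The functor of stable decorated swamps is corepresented by an open subscheme $\mc M^\st\subset\mc M^\sst$, whose points correspond bijectively to the isomorphism classes.
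\end{thm}

We assume $a_2\delta_2<1$ from now on. The proof is completed in Section~\ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Parameter Space}
We first normalize the numerical data. Then we define a projective scheme $Z$ with a linearized group action and compute its Hilbert--Mumford weights.

\subsection{Normalization}
Since $\det$ is a direct summand of $(\CC^r)^{\otimes r}$, we may replace $(a_1,c_1)$ by $(a_1+r,c_1+1)$, and so assume $a_1>0$. Next we replace $\rho$, $\sigma$ and $L$ by $\rho\otimes\det^{c_1}$, $\sigma\otimes\det^{c_2}$ and $L\otimes(\det E)^{c_1}$. Finally we replace $(E,L)$ by $(E\otimes A,L\otimes A^{a_1})$ for a fixed line bundle $A$ of degree $n$ on $X$, which increases $(d,l,\ka)$ by $(rn,a_1n,n)$. In families, $H_S$ is twisted accordingly.

These operations are isomorphisms of moduli problems. They preserve $M$, $\mu_1$, $\mu_2$ and $a_2$, and they commute with admissible deformations. We may therefore assume
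\begin{equation}\label{eq:normal}
 c_1=c_2=0\,,\qquad d\ge2g\,,\qquad l\ge2g\,,\qquad \ka>g\,.
\end{equation}
No further twist will be needed.

\subsection{The Gieseker Space}
Put $Y:=\CC^N$, $U_0:=\bigwedge^rY$ and $U_i:=Y_{a_i,b_i}$ for $i=1,2$. For a vector space $U$ and an integer $k\ge2g$, let $\mc P$ be a Poincar\'e bundle on $\Jac^k\times X$, and let $\GG(U,k)\to\Jac^k$ be the bundle of lines in the vector bundle $U^\vee\otimes\pr_{\Jac^k*}\mc P$. By base change, a morphism $S\to\GG(U,k)$ is an isomorphism class of pairs consisting of a line bundle of fiber degree $k$ on $S\times X$ and a fiberwise non-zero map from $U\otimes\OO_{S\times X}$ to it.

The \emph{Gieseker space} is the projective variety
\[
 \Gies:=\GG(U_0,d)\times\GG(U_1,l)\times\PP(U_2)\,.
\]
A point is given by line bundles $D$, $L$ of degrees $d$, $l$ and by maps
\[
 T_0:U_0\to H^0(D)\,,\qquad T_1:U_1\to H^0(L)\,,\qquad T_2:U_2\to\CC\,,
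\]
each up to a scalar. These are tensors of degrees $r$, $a_1$ and $a_2$ on $Y$. We use the same letters for the corresponding maps of sheaves. The group $\GL(Y)$ acts on $\Gies$, and its center acts trivially.

\subsection{Construction of the Parameter Space}
Let $\Gr\subset\PP(U_0)$ be the Grassmannian of $r$-dimensional quotients of $Y$, with universal quotient $\mc Q$. The surjections
\[
 U_1\otimes\OO_{\Gr}\to\mc Q_{a_1,b_1}\to\mc Q_\rho\,,\qquad U_2\otimes\OO_{\Gr}\to\mc Q_{a_2,b_2}\to\mc Q_\sigma
\]
embed the total spaces of $\mc Q_\rho^\vee$ and $\mc Q_\sigma^\vee$ as closed subvarieties $C_i\subset\PP(U_0)\times U_i^\vee$, $i=1,2$. Let $I_i$ be the set of bihomogeneous polynomials on $U_0^\vee\times U_i^\vee$ that vanish on $C_i$. Since $C_i$ is invariant under scaling in $U_i^\vee$, these polynomials define $C_i$ as a scheme.

\begin{mydef}
The \emph{parameter space} $Z\subset\Gies$ is the closed subscheme whose $S$-valued points are those that satisfy
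\[
 f(T_0,T_1)=0\ \text{ on } S\times X\quad(f\in I_1)\,,\qquad f(T_{0|S\times\{x_0\}},T_2)=0\ \text{ on } S\quad(f\in I_2)\,.
\]
\end{mydef}

Each equation on the left asks that a section of a line bundle on $\Gies\times X$ vanish on $S\times X$. This does define a closed subscheme. Indeed, after twisting by an effective divisor of large degree on $X$, the direct image on $\Gies$ is a vector bundle compatible with base change, and we take the zero scheme of the resulting section. The scheme $Z$ is projective and $\GL(Y)$-invariant.

\begin{prop}\label{prop:Z}
\leavevmode
\begin{enumerate}
\item Morphisms $S\to Z$ for which the sheaf map $T_0$ is surjective correspond to isomorphism classes of families over $S$ equipped with a surjection $q:Y\otimes\OO_{S\times X}\to E_S$. The correspondence is given by
\begin{equation}\label{eq:tensors}
 T_0=\textstyle\bigwedge^rq\,,\qquad T_1=\phi_S\circ q_{a_1,b_1}\,,\qquad T_2=s_S\circ q_{a_2,b_2}\,.
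\end{equation}
\item Every point $z\in Z$ determines an effective divisor $B$ and a quotient bundle $q:Y\otimes\OO_X\to E$ of rank $r$ and degree $d-\deg B$. Over $X\setminus B$ we have $T_0=\bigwedge^rq$, and $T_1$ factors through $q_{a_1,b_1}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A surjective $T_0$ is a morphism $S\times X\to\PP(U_0)$. After trivializing $L_S$ locally, the equations from $I_1$ say that $(T_0,T_1)$ maps to $C_1$. This means that $T_0=\bigwedge^rq$ for a unique quotient bundle $E_S$, and that $T_1$ factors through the surjection $U_1\otimes\OO\to E_{S,\rho}$. In the same way, the equations from $I_2$ say that $T_2$ factors through $E_{S,\sigma|S\times\{x_0\}}$. The factorizations are unique, and they give $\phi_S$ and $s_S$.

(2) The image of $T_0$ is $D(-B)$ for an effective divisor $B$. The surjection onto $D(-B)$ defines a morphism $X\to\PP(U_0)$. The argument of (1) applies over $X\setminus B$. In particular this open set, and hence all of $X$, is mapped to $\Gr$. Let $E$ be the pullback of $\mc Q$. Then $\det E=D(-B)$.
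\end{proof}

\subsection{GIT Stability in the Parameter Space}
We make the bundles $\OO(1)$ on the first two factors of $\Gies$ ample by twisting with line bundles from the Jacobians. This changes no weights. We linearize the action of $\SL(Y)$ on $Z$ in a positive multiple of $\OO(\ka,\delta_1,\delta_2)$ with integral entries.

Let $z\in Z$, and let $q:Y\otimes\OO_X\to E$ be as in Proposition~\ref{prop:Z}(2). For a filtration $Y^\bullet$ we always denote by
\[
 F^t:=q(Y^t\otimes\OO_X)\subset E
\]
the subsheaves that it generates. We have $T_0(y_1\wedge\cdots\wedge y_r)\neq0$ exactly when the $y_j$ give a basis of the generic fiber of $E$. In that case at most $\rk F^t$ of them lie in $Y^t$. Equality holds for all $t$ if we choose the basis successively, beginning with the smallest $Y^t$. Thus $v(Y^\bullet,T_0)=\sum_{t\ge1}\rk F^t$.

Let $\la$ belong to $Y^\bullet$. By \eqref{eq:weight} and the identity $r\ka+\Delta=N$, the weight $\mu(\la,z)$ is a positive multiple of
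\begin{equation}\label{eq:W}
 W(Y^\bullet):=\sum_{t\ge1}\big(\ka\rk F^t-\dim Y^t\big)+\delta_1v(Y^\bullet,T_1)+\delta_2v(Y^\bullet,T_2)\,.
\end{equation}
So $W$ vanishes on trivial filtrations, and \emph{$z$ is \textup{(}semi-\textup{)}stable if and only if $W(Y^\bullet)\,(\ge)\,0$ for all non-trivial filtrations.} If $B=0$, then $z$ defines a decorated swamp, and \eqref{eq:tensors} gives
\begin{equation}\label{eq:W2}
 W(Y^\bullet)=\sum_{t\ge1}\big(\ka\rk F^t-\dim Y^t\big)+v_\delta(F^\bullet)\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of Stability Conditions}
We have to compare \eqref{eq:Phi} with \eqref{eq:W2}. We begin by showing that either kind of semistability allows us to identify $Y$ with $H^0(E)$.

\subsection{Complete Points}
Call $z\in Z$ \emph{complete} if $B=0$ and $H^0(q):Y\to H^0(E)$ is bijective. Then $H^1(E)=0$, since $\chi(E)=N$.

\begin{lemma}\label{lem:complete}
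\leavevmode
\begin{enumerate}
\item Every semistable point of $Z$ is complete.
\item If $(E,L,\phi,s)$ is a semistable decorated swamp, then $H^1(E)=0$ and $E$ is globally generated.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $H^1(E)\neq0$. Choose a non-zero map $E\to\omega_X$, and let $Y'$ be the kernel of the induced map $Y\to H^0(\omega_X)$. Then $\dim Y'\ge N-g$, and $Y'$ generates a subsheaf of rank at most $r-1$. By \eqref{eq:W},
\[
 W(Y\supset Y')\le\ka(r-1)-(N-g)+\Delta=g-\ka<0\,,
\]
which is impossible. Hence $H^1(E)=0$.

Let $K$ be the kernel of $H^0(q)$. By Proposition~\ref{prop:Z}(2), $T_1$ kills every product with a factor in $K$, so $v(Y\supset K,T_1)=0$. Therefore
\[
 0\le W(Y\supset K)\le-\dim K+a_2\delta_2\,,
\]
and $K=0$. Now $N\le h^0(E)=\chi(E)=N-\deg B$. Thus $B=0$ and $H^0(q)$ is bijective.

(2) It suffices to show that $H^1(E(-x))=0$ for all $x\in X$. Otherwise there is a non-zero map $E\to\omega_X(x)$. Its kernel $E'$ is a subbundle of rank $r-1$, and $\chi(E')\ge N-\chi(\omega_X(x))=N-g$. The computation above gives $\Phi(E\supset E')\le g-\ka<0$, a contradiction.
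\end{proof}

\subsection{Slope and GIT Stability}
\begin{lemma}\label{lem:saturation}
Let $(E,L,\phi,s)$ be a decorated swamp, let $G^\bullet$ be a filtration of $E$ by subsheaves, and let $E^t$ be the saturation of $G^t$. Then $\Phi(G^\bullet)\ge\Phi(E^\bullet)$, with equality only if $G^\bullet=E^\bullet$.
\end{lemma}
\begin{proof}
Let $m$ be the number of indices $t$ with $G^t\neq E^t$. Saturation changes neither the ranks nor $v(\,\cdot\,,\phi)$, as both are determined at the generic point. It raises the sum of the Euler characteristics by at least $m$. For every $t$, one of the $m+1$ indices $u=t,\ldots,t+m$ has $G^u=E^u$, so that
\[
 E^{t+m}\subset E^u=G^u\subset G^t\,.
\]
By \eqref{eq:monotone} we get $v(E^\bullet,s)\le v(G^\bullet,s)+a_2m$. Hence $\Phi(G^\bullet)\ge\Phi(E^\bullet)+(1-a_2\delta_2)m$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $z$ be a complete point with decorated swamp $(E,L,\phi,s)$, and identify $Y$ with $H^0(E)$.
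\begin{enumerate}
\item Let $E^\bullet$ be a filtration by subbundles, and put $Y^t:=H^0(E^t)$. Then $W(Y^\bullet)\le\Phi(E^\bullet)$. In case of equality, $\rk F^t=\rk E^t$ for all $t$.
\item For every filtration $Y^\bullet$ there is a filtration $E^\bullet$ by subbundles with $W(Y^\bullet)\ge\Phi(E^\bullet)$. In case of equality, $E^t=F^t$ and $Y^t=H^0(E^t)$ for all $t$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $F^t\subset E^t$ and $\dim Y^t\ge\chi(E^t)$. Since $\ka>0$ and $v_\delta$ is monotone, the claim follows by comparing \eqref{eq:W2} and \eqref{eq:Phi} term by term.

(2) Put $G^t:=(F^t)_+$. By Lemma~\ref{lem:plus} these sheaves form a descending chain, and $G^0=E$ because $H^1(E)=0$. The same lemma gives
\[
 \dim Y^t\le h^0(F^t)\le\chi(G^t)+g\rk(F^t/G^t)\,.
\]
By monotonicity, $v_\delta(F^\bullet)\ge v_\delta(G^\bullet)$. Let $E^t$ be the saturation of $G^t$. From \eqref{eq:W2}, $\ka>g$ and Lemma~\ref{lem:saturation} we obtain
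\[
 W(Y^\bullet)\ \ge\ \Phi(G^\bullet)+(\ka-g)\sum_{t\ge1}\rk(F^t/G^t)\ \ge\ \Phi(G^\bullet)\ \ge\ \Phi(E^\bullet)\,.
\]
Equality in the first step forces $Y^t=H^0(F^t)$. In the second it forces $G^t=F^t$, since $G^t$ is a subbundle of $F^t$. In the third it forces $G^t=E^t$.
\end{proof}

\begin{cor}\label{cor:compare}
A complete point $z$ is \textup{(}semi-\textup{)}stable if and only if its decorated swamp is. In the semistable case, the members of a critical filtration are globally generated, and $E^\bullet\mapsto H^0(E^\bullet)$ is a bijection from the critical filtrations to the filtrations of $Y$ with $W=0$.
\end{cor}
\begin{proof}
The two inequalities of the proposition show that the two kinds of semistability are equivalent. Assume that they hold.

If $W(Y^\bullet)=0$, then equality holds in (2). So $F^\bullet$ is a critical filtration by subbundles, and $Y^\bullet=H^0(F^\bullet)$. Conversely, let $E^\bullet$ be critical and put $Y^\bullet:=H^0(E^\bullet)$. Then equality holds in (1), so $W(Y^\bullet)=0$ and $F^t\subset E^t$ has full rank. We have just seen that $F^t$ is a subbundle of $E$, and hence $F^t=E^t$.

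This proves the bijection. It matches trivial filtrations with trivial ones, so the two kinds of stability are also equivalent.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}\label{sec:proof}
Let $\pi:Z^\sst\to\mc M^\sst:=Z/\!\!/\SL(Y)$ be the quotient of Proposition~\ref{prop:GIT}, and put $\mc M^\st:=\pi(Z^\st)$. Then $\mc M^\sst$ is projective and $\mc M^\st$ is open in it. As scalars act trivially on $Z$, the groups $\GL(Y)$ and $\SL(Y)$ have the same orbits and the same invariant morphisms. It remains to verify the universal property and to identify the points.

\subsection{The Local Universal Property}
By Lemma~\ref{lem:complete}(1), the map $T_0$ is surjective at every point of $Z^\sst\times X$. So $Z^\sst$ carries a family of decorated swamps by Proposition~\ref{prop:Z}(1). By Corollary~\ref{cor:compare} its members are semistable, and they are stable exactly over $Z^\st$.

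Conversely, take a semistable family over a scheme $S$. By Lemma~\ref{lem:complete}(2), the sheaf $\pr_{S*}E_S$ is locally free of rank $N$, commutes with base change and generates $E_S$. A frame of it over an open set $S'\subset S$ gives a morphism $S'\to Z$ by Proposition~\ref{prop:Z}(1). Its image consists of complete points, so it lies in $Z^\sst$ by Corollary~\ref{cor:compare}. The given family is thus locally a pullback of the family on $Z^\sst$.

Two frames differ by a morphism to $\GL(Y)$. Hence the compositions with $\pi$ glue to a morphism $S\to\mc M^\sst$. Equivalent families are isomorphic locally on $S$ and give the same morphism. We obtain a natural transformation from the moduli functor to $\mc M^\sst$.

Let $\Psi$ be a natural transformation from the moduli functor to a scheme $\mc M'$. Applied to the family on $Z^\sst$, it gives a morphism $Z^\sst\to\mc M'$. This morphism is invariant, because the group changes only $q$. It therefore factors through a unique morphism $\mc M^\sst\to\mc M'$. Since every family is locally a pullback of the one on $Z^\sst$, this is a factorization of $\Psi$, and it is the only one. So $\mc M^\sst$ corepresents the semistable functor. The same argument with $Z^\st$ shows that $\mc M^\st$ corepresents the stable functor.

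Taking $S$ to be a point, we see that the orbits in $Z^\sst$ are the isomorphism classes of semistable decorated swamps. As $\mc M^\st$ is a geometric quotient, its points are the isomorphism classes of the stable ones.

\subsection{S-Equivalence}
\begin{lemma}\label{lem:limit}
Let $z\in Z^\sst$, let $E^\bullet$ be a critical filtration of its decorated swamp, and let $\la$ belong to $Y^\bullet:=H^0(E^\bullet)$. Then $z_\la$ is semistable, and its decorated swamp is the admissible deformation along $E^\bullet$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:compare} we have $\mu(\la,z)=0$, so $z_\la$ is semistable. By \eqref{eq:weight} it is given by $(\gr T_0,\gr T_1,\gr T_2)$.

By the same corollary, $q$ maps $Y^t\otimes\OO_X$ onto $E^t$. So it induces a surjection $\gr q:\gr Y\otimes\OO_X\to\gr E$, and $q_{a,b}$ maps $Y^u_{a,b}\otimes\OO_X$ onto $E^u_{a,b}$ for all $u$. For any tensor $\tau$ on $E$ it follows that $v(Y^\bullet,\tau\circ q_{a,b})=v(E^\bullet,\tau)$ and
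\[
 \gr(\tau\circ q_{a,b})=\gr\tau\circ(\gr q)_{a,b}\,.
\]
Apply this to $\phi$, to $s$ and to the exterior product $E^{\otimes r}\to\det E$. An adapted local frame shows that the leading term of the last one is the exterior product of $\gr E$. Hence $z_\la$ is the point that \eqref{eq:tensors} assigns to $\gr q$ and $(\gr E,L,\gr\phi,\gr s)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
In the lemma we have $\pi(z_\la)=\pi(z)$. So S-equivalent decorated swamps define the same point of $\mc M^\sst$.

Conversely, let $z\in Z^\sst$. By Proposition~\ref{prop:GIT}(3) there is a $\la$ with $\mu(\la,z)=0$ such that $z_\la$ lies in the unique closed orbit of the fiber of $\pi$ through $z$. After passing to a power, $\la$ belongs to a filtration with $W=0$. By Corollary~\ref{cor:compare} this filtration is $H^0(E^\bullet)$ for a critical $E^\bullet$. By the lemma, the decorated swamp of $z$ is S-equivalent to that of the closed orbit. Thus each fiber of $\pi$ represents exactly one S-equivalence class.
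\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: Decorated Vector Bundles}
Let $\rho$ be the trivial one-dimensional representation, let $a_1=0$ and let $l=0$. Then $\phi$ is an isomorphism $\OO_X\to L$, and a decorated swamp is just a pair $(E,s)$. Parabolic bundles and bundles with a level structure give such pairs \cite[\S7]{Beck}.

The condition $l\ge2g$ in \eqref{eq:normal} was used only to represent the pairs $(L,T_1)$ by the second factor of $\Gies$. Here these pairs are represented by a point, and the proof goes through with that factor omitted. The inequality $\ka>g$ reads $d>r(2g-1)+a_2\delta_2$. Since $d$ is an integer and $a_2\delta_2<1$, it is equivalent to
\[
 d/r>2g-1\,.
\]
For $g\ge1$ this implies $d\ge 2g$. So in this case the classical slope bound that makes semistable vector bundles globally generated suffices for the whole construction, independently of $\sigma$ and $\delta_2$.

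\end{document}
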